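\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Fields of character values for finite special linear\\ and unitary groups by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fields of values of the irreducible characters of $SL_n(q)$ and $SU_n(q)$ were found by Turull and by Schaeffer Fry and Vinroot, using degenerate and generalized Gelfand-Graev characters. We give one short proof for both families, in which these characters are replaced by a count based on Brauer's permutation lemma.
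\end{abstract}

\section{Introduction}

When a character splits on restriction to a normal subgroup, its constituents may take irrational values which are invisible in their sum. Turull \cite[Theorem 4.8]{Tur01} determined when this happens for $SL_n(q)$ inside $GL_n(q)$, and Schaeffer Fry and Vinroot \cite[Theorem 6.1]{SFV19} extended his answer to $SU_n(q)$ inside $GU_n(q)$. Here we give a new proof of their theorem, for both families and for all $n$ and $q$.

The main difficulty is to decide how a Galois automorphism $\sigma$ which fixes the restriction permutes its constituents. The earlier arguments known to us all mark one constituent by its occurrence, with multiplicity one, in a degenerate or generalized Gelfand-Graev character. In \cite{SFV19} this takes Kawanaka's multiplicity one theorem \cite{Kaw85}, rationality results derived from the work of Tiep and Zalesskii \cite{TZ04}, and a division into cases according to $n$ and $q$ modulo $4$. The Galois action on generalized Gelfand-Graev characters has since been studied more systematically by Schaeffer Fry and Taylor \cite{SFT23} and by Ruhstorfer, Schaeffer Fry, Sp\"ath, and Taylor \cite[Section 5]{RSST}. The latter paper treats $SL_n(q)$ and $SU_n(q)$ together, and again reaches the irreducible characters through Kawanaka's theorem.

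Our proof does not mark a constituent, and uses no Gelfand-Graev characters of any kind. We first answer the corresponding question for conjugacy classes, by computing the determinant of a triangular matrix. We then transfer the answer to characters by counting. The key observation is that the classes which split into a multiple of $d$ pieces, and the characters which do so, are described by the classes and the characters of one and the same group of matrices of size $n/d$. From the character theory of groups of Lie type we need only the parametrization of the characters of $GL_n(q)$ and $GU_n(q)$ in terms of which the theorem is stated. The other tools are Jordan forms, Lang's theorem, Clifford theory, and Brauer's permutation lemma.

Several of the ideas have precedents. Counting split classes and characters by divisibility conditions on their labels is classical; see Lehrer \cite{Leh73}, Wall \cite{Wal80}, and Macdonald \cite{Mac81}. Cabanes and Sp\"ath \cite{CS19} count invariant classes in order to control the stabilizers of characters under diagonal and field automorphisms in other types. The device of matching a Galois automorphism with a diagonal automorphism, as in Proposition \ref{prop:action}, appears in \cite{Ruh, SFV19, RSST}. What we believe to be new is the Galois-equivariant count in Section \ref{sec:Count} and its use in place of a multiplicity one theorem.

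Section \ref{sec:Chars} recalls the character theory that we need. In Section \ref{sec:Classes} we find the effect of power maps on conjugacy classes, and in Section \ref{sec:Count} we compare classes with characters. Section \ref{sec:Main} contains the description of the fields of values, Theorem \ref{thm:main}, and of the real-valued characters, Corollary \ref{cor:real}.

\subsection*{Notation}

We stay close to the notation of \cite{SFV19}. Let $q$ be a power of the prime $p$, and let $\epsilon\in\{\pm1\}$. For $g=(g_{ij})\in GL_n(\bar{\F}_q)$, let $F(g)$ be $(g_{ij}^q)$ if $\epsilon=1$, and the inverse transpose of $(g_{ij}^q)$ if $\epsilon=-1$. The fixed points of $F$ form the group $\wt{G}=GL_n^\epsilon(q)$, which is $GL_n(q)$ or $GU_n(q)$, respectively, and $G=SL_n^\epsilon(q)$ is its subgroup of matrices of determinant $1$. For $r\geq1$, let $T_r$ be the cyclic subgroup of $\bar{\F}_q^\times$ of order $q^r-\epsilon^r$, and let $\wh{T}_r$ be its character group. The determinant identifies $\wt{G}/G$ with $T_1$, and hence $\irr(\wt{G}/G)$ with $\wh{T}_1$. We write $T_1^d$ for the group of $d$th powers in $T_1$, and $n_2$ for the largest power of $2$ dividing $n$.

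The set of conjugacy classes of a finite group $X$ is $\cl(X)$. If $\chi$ is a character of $X$, then $\Q(\chi)$ is the field generated by its values. We put $\sigma\chi(g)=\sigma(\chi(g))$ for $\sigma\in\gal(\bar{\Q}/\Q)$, and $\chi^x(g)=\chi(xgx^{-1})$ for $x$ normalizing $X$.

Given $\sigma\in\gal(\bar{\Q}/\Q)$, the letter $k$ always denotes a positive integer such that $\sigma(\zeta)=\zeta^k$ whenever $\zeta^{p|\wt{G}|}=1$. Thus $k$ is prime to $p|\wt{G}|$, and $\sigma\chi(g)=\chi(g^k)$ for every character $\chi$ of a subgroup of $\wt{G}$. We set $\kappa=1$ if $k$ is a square in $\F_q$, and $\kappa=-1$ otherwise.

\section{Characters}\label{sec:Chars}

\subsection{Restriction and Brauer's Permutation Lemma}\label{sec:Clifford}

Let $X\lhd Y$ be subgroups of $\wt{G}$ with $Y/X$ cyclic. The group $\irr(Y/X)$ acts on $\irr(Y)$ by multiplication. By Clifford theory, the restriction to $X$ of any $\psi\in\irr(Y)$ is the sum of the members of one $Y$-orbit on $\irr(X)$, each taken once (see \cite[Chapters 6 and 11]{Isa76} or \cite{KG75}). Since $\ind_X^Y\res^Y_X(\psi)=\sum_{\alpha\in\irr(Y/X)}\alpha\psi$, Frobenius reciprocity gives the following.
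\begin{itemize}
\item[(R1)] Restriction induces a Galois-equivariant bijection from the $\irr(Y/X)$-orbits on $\irr(Y)$ to the $Y$-orbits on $\irr(X)$.
\item[(R2)] The length of the $Y$-orbit lying under $\psi$ is the order of the stabilizer of $\psi$ in $\irr(Y/X)$.
\end{itemize}

Fix $\sigma\in\gal(\bar{\Q}/\Q)$. It permutes $\irr(X)$, and we let it permute $\cl(X)$ by $C\mapsto C^k=\{g^k\mid g\in C\}$. Both permutations commute with the action of $Y$. We call an orbit \emph{stable} if $\sigma$ maps it to itself. We use Brauer's permutation lemma in two forms.

\begin{lemma}\label{lem:Brauer}
Let $X$, $Y$, and $\sigma$ be as above.
\begin{itemize}
\item[(a)] The group $Y$ has equally many stable orbits on $\irr(X)$ and on $\cl(X)$.
\item[(b)] For $x\in Y$, the number of $\chi\in\irr(X)$ with $\sigma\chi=\chi^x$ equals the number of $C\in\cl(X)$ with $C^k=xCx^{-1}$.
\end{itemize}
\end{lemma}

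\begin{proof}
Define an operator $P$ on the class functions of $X$ by $Pf(g)=f(x^{-1}g^kx)$. It permutes the basis $\irr(X)$, and also the basis of characteristic functions of classes. The two numbers in (b) are its traces in these bases. The $Y$-orbit sums of either basis form a basis of the space of $Y$-invariant functions on $X$, and the two numbers in (a) are the corresponding traces of $P$ on that space.
\end{proof}

\subsection{The Characters of $GL_n^\epsilon(q)$}\label{sec:Param}

For $r\mid s$, composition with the surjective norm map $T_s\to T_r$ embeds $\wh{T}_r$ in $\wh{T}_s$. Let $\wh{T}$ be the direct limit. It is a directed union of cyclic groups, and each integer prime to $p$ divides the order of one of them. Hence, if $d$ divides $q-\epsilon$, then $\xi\mapsto\xi^d$ maps $\wh{T}$ onto itself, and its kernel is the subgroup $A_d$ of order $d$ in $\wh{T}_1$.

Let $\Theta$ be the set of orbits of $\xi\mapsto\xi^{\epsilon q}$ on $\wh{T}$. An orbit $\phi$ is contained in $\wh{T}_{|\phi|}$. Let $\cF_n$ be the set of partition-valued functions $\lambda$ on $\wh{T}$ which are constant on each $\phi\in\Theta$ and satisfy $\sum_{\xi\in\wh{T}}|\lambda(\xi)|=n$. By Green \cite{Gre55} and Lusztig and Srinivasan \cite{LS77} (see also \cite{TV07}), there is a bijection $\lambda\mapsto\wt{\chi}_\lambda$ from $\cF_n$ to $\irr(\wt{G})$, given in terms of Deligne-Lusztig characters by
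\begin{equation}\label{eq:param}
\wt{\chi}_\lambda=\pm\sum_{\gamma}\Bigg(\prod_{\phi\in\Theta}\frac{\omega^{\lambda(\phi)}(\gamma(\phi))}{z_{\gamma(\phi)}}\Bigg)R_{T_\gamma}^{\wt{G}}(\theta_\gamma).
\end{equation}
The sum is over the $\gamma\in\cF_n$ with $|\gamma(\phi)|=|\lambda(\phi)|$ for all $\phi$. The integers $\omega^{\nu}(\rho)$ and $z_\rho$ are the character values and centralizer orders of symmetric groups. The torus $T_\gamma$ has a factor $T_{r|\phi|}$ for each $\phi$ and each part $r$ of $\gamma(\phi)$, and on this factor $\theta_\gamma$ is any member of $\phi$.

For $\sigma\in\gal(\bar{\Q}/\Q)$ and $\alpha\in\wh{T}_1$, define $\sigma\lambda$ and $\alpha\lambda$ in $\cF_n$ by
\[(\sigma\lambda)(\sigma\xi)=\lambda(\xi)\quad\text{and}\quad(\alpha\lambda)(\alpha\xi)=\lambda(\xi).\]
(The actions written in \cite{SFV19} are the inverses of these, and have the same orbits and stabilizers.) The next lemma is well known; compare \cite{KG75} and \cite[Section 2]{SFV19}.

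\begin{lemma}\label{lem:actions}
We have $\sigma\wt{\chi}_\lambda=\wt{\chi}_{\sigma\lambda}$ and $\alpha\wt{\chi}_\lambda=\wt{\chi}_{\alpha\lambda}$.
\end{lemma}

\begin{proof}
The character formula \cite[Theorem 4.2]{DL76} expresses $R_T^{\wt{G}}(\theta)(g)$ as $\sum_t c_t\theta(t)$, where $t$ runs over the elements of $T$ conjugate to the semisimple part of $g$, and the $c_t$ are rational numbers independent of $\theta$. Each such $t$ has $\det t=\det g$. So applying $\sigma$ to $R_T^{\wt{G}}(\theta)$ replaces $\theta$ by $\sigma\theta$, and multiplying by $\alpha$ replaces $\theta$ by $(\alpha\circ\det)\theta$. On each factor of $T_\gamma$ the determinant is the norm map to $T_1$. The effect on \eqref{eq:param} is therefore to move the partitions attached to $\phi$ to the orbit $\sigma\phi$ or $\alpha\phi$, respectively. This proves both identities up to sign, and the signs agree because character degrees are positive.
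\end{proof}

We write $\F_\lambda=\Q(\res^{\wt{G}}_G(\wt{\chi}_\lambda))$. By (R1) and Lemma \ref{lem:actions},
\begin{equation}\label{eq:Flambda}
\sigma\in\gal(\bar{\Q}/\F_\lambda)\quad\text{if and only if}\quad\sigma\lambda=\alpha\lambda\text{ for some }\alpha\in\wh{T}_1.
\end{equation}

\section{Conjugacy Classes}\label{sec:Classes}

Let $J_j(a)$ be the Jordan block of size $j$ with eigenvalue $a\in\bar{\F}_q^\times$. Two elements of $GL_n^\epsilon(q)$ are conjugate exactly when they have the same Jordan form over $\bar{\F}_q$, and the forms which occur are those unchanged by the substitution $J_j(a)\mapsto J_j(a^{\epsilon q})$ (see \cite{Enn62, SS70}). As $p\nmid k$, the Jordan form of $J_j(a)^k$ is $J_j(a^k)$.

For $g\in\wt{G}$, let $e(g)$ be the greatest common divisor of the sizes of its Jordan blocks. The following description of the splitting of classes is classical (compare \cite{Wal80, Mac81}), and we include a proof.

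\begin{lemma}\label{lem:cent}
For $g\in\wt{G}$ we have $\det C_{\wt{G}}(g)=T_1^{e(g)}$. In particular, if $g\in G$, then the $\wt{G}$-orbit of its $G$-class has length $\gcd(e(g),q-\epsilon)$.
\end{lemma}

\begin{proof}
Put $e=e(g)$. Let the distinct Jordan blocks of $g$ have sizes $j_1,\dots,j_r$ and multiplicities $m_1,\dots,m_r$. The centralizer $\mathbf{C}$ of $g$ in $GL_n(\bar{\F}_q)$ has the form $\mathbf{U}\rtimes\prod_i GL_{m_i}(\bar{\F}_q)$, where $\mathbf{U}$ is connected unipotent, and the product acts on $\bar{\F}_q^n$ with $j_i$ copies of the natural module of its $i$th factor \cite[Chapter IV, \S1]{SS70}. Let $\delta_i\colon\mathbf{C}\to\bar{\F}_q^\times$ be the determinant of the $i$th component. Then on $\mathbf{C}$ we have
\[\det=\delta^e,\quad\text{where }\delta=\prod_i\delta_i^{j_i/e}.\]
Since $\det F(c)=(\det c)^{\epsilon q}$, the morphism $c\mapsto\delta(F(c))\delta(c)^{-\epsilon q}$ takes its values among the $e$th roots of unity. It is trivial because $\mathbf{C}$ is connected. Thus $\delta\circ F=\delta^{\epsilon q}$, and $\delta(C_{\wt{G}}(g))\subseteq T_1$.

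The integers $j_i/e$ have greatest common divisor $1$, so the equation $\prod_i t_i^{j_i/e}=1$ defines a subtorus of $(\bar{\F}_q^\times)^r$. The group $\ker\delta$ maps onto this subtorus with kernel $\mathbf{U}\rtimes\prod_iSL_{m_i}(\bar{\F}_q)$, and so is connected. For $t\in T_1$, the fiber $\delta^{-1}(t)$ is an $F$-stable coset of $\ker\delta$, and it contains an $F$-fixed point by Lang's theorem. Hence $\delta(C_{\wt{G}}(g))=T_1$, which gives the first statement. The length of the orbit is $[\wt{G}:GC_{\wt{G}}(g)]=[T_1:T_1^e]=\gcd(e,q-\epsilon)$.
\end{proof}

We next compute the determinant of an element conjugating $g$ to $g^k$. The triangular form in the proof is also the starting point of \cite[Section 4]{SFV19}. By working modulo $d$th powers, we obtain a single formula for all $n$ and $q$.

\begin{lemma}\label{lem:det}
Let $g,y\in\wt{G}$ satisfy $ygy^{-1}=g^k$, and let $d$ divide both $e(g)$ and $q-\epsilon$. Then
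\begin{equation}\label{eq:det}
(\det y)^{(q-\epsilon)/d}=\kappa^{\,n-n/d}.
\end{equation}
\end{lemma}

\begin{proof}
The unipotent part $u$ of $g$ is a power of $g$ with the same block sizes, so we may assume $g=u$. Two choices of $y$ differ by an element of $C_{\wt{G}}(u)$, whose determinant lies in $T_1^d$ by Lemma \ref{lem:cent}. So the left side of \eqref{eq:det} depends only on the $\wt{G}$-class of $u$. If the block sizes are $n_1,\dots,n_s$, we may therefore take both $u$ and $y$ in $\prod_iGL_{n_i}^\epsilon(q)$, with each component of $u$ having one Jordan block. Both sides of \eqref{eq:det} are multiplicative over the factors, so we may assume that $u$ has a single block.

Let $V$ be the natural module of $\wt{G}$, over $\F_q$ or $\F_{q^2}$, and put $N=u-1$ and $V_i=N^iV$. We have
\[yNy^{-1}=u^k-1=kN+\tbinom{k}{2}N^2+\cdots.\]
So $y$ preserves each $V_i$, and if it acts on the line $V/V_1$ by $\beta$, then it acts on the line $V_i/V_{i+1}$ by $k^i\beta$ for $0\le i<n$. Therefore $\det y=\beta^nk^{n(n-1)/2}$.

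If $\epsilon=1$, then $\beta^{q-1}=1$. If $\epsilon=-1$, then $V_1^\perp=\ker N=V_{n-1}$, so the Hermitian form gives a nondegenerate $y$-invariant pairing of $V_{n-1}$ with $V/V_1$, and $k^{n-1}\beta^{q+1}=1$. In both cases,
\[\beta^{q-\epsilon}=k^{(n-1)(\epsilon-1)/2}.\]
Put $m=n/d$. If $q$ is even, then $k=1$ in $\F_q$, and $(\det y)^{(q-\epsilon)/d}=(\beta^{q-\epsilon})^m=1$, as required. If $q$ is odd, then $\kappa=k^{(q-1)/2}$ in $\F_q$, and
\[(\det y)^{(q-\epsilon)/d}=\big(\beta^{q-\epsilon}\,k^{(n-1)(q-\epsilon)/2}\big)^{m}=\kappa^{(n-1)m}.\]
This is \eqref{eq:det}, since $nm=dm^2\equiv dm=n\pmod 2$.
\end{proof}

A unipotent element $u_0\in\wt{G}$ with a single Jordan block is $\wt{G}$-conjugate to $u_0^k$. For each $\sigma$, we choose $x=x_\sigma\in\wt{G}$ with $xu_0x^{-1}=u_0^k$. As $e(u_0)=n$, Lemma \ref{lem:det} gives
\begin{equation}\label{eq:x}
(\det x)^{(q-\epsilon)/d}=\kappa^{\,n-n/d}\quad\text{for every $d$ dividing }\gcd(n,q-\epsilon).
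\end{equation}

\begin{corollary}\label{cor:classes}
A class $C\in\cl(G)$ lies in a stable $\wt{G}$-orbit if and only if $C^k=xCx^{-1}$.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. Suppose that the orbit is stable, and take $g\in C$ and $y\in\wt{G}$ with $ygy^{-1}=g^k$. Let $d=\gcd(e(g),q-\epsilon)$, which divides $n$. By \eqref{eq:det} and \eqref{eq:x}, the determinant of $y^{-1}x$ lies in $T_1^d$, and this group is $\det C_{\wt{G}}(g)$ by Lemma \ref{lem:cent}. Hence $y^{-1}x$ lies in $GC_{\wt{G}}(g)$, the stabilizer of $C$, and $xCx^{-1}=yCy^{-1}=C^k$.
\end{proof}

\section{Counting Stable Orbits}\label{sec:Count}

To carry Corollary \ref{cor:classes} over to characters, we need to match the stable orbits of $\wt{G}$ on $\cl(G)$ and on $\irr(G)$ in length as well as in number. We do this by applying Lemma \ref{lem:Brauer}(a) to smaller groups.

\begin{proposition}\label{prop:count}
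For every $\sigma\in\gal(\bar{\Q}/\Q)$, the group $\wt{G}$ has equally many stable orbits of each length on $\cl(G)$ and on $\irr(G)$.
\end{proposition}

\begin{proof}
All orbit lengths divide $q-\epsilon$. For a divisor $d$ of $q-\epsilon$, let $a_d$ and $b_d$ be the numbers of stable orbits of length divisible by $d$ on $\cl(G)$ and on $\irr(G)$, respectively. By downward induction on the length, it is enough to prove that $a_d=b_d$ for every $d$.

By Lemma \ref{lem:cent}, $a_d$ counts the $\wt{G}$-classes of elements $g\in G$ with $d\mid e(g)$ which are preserved by the $k$th power map. By (R1), (R2), and Lemma \ref{lem:actions}, $b_d$ counts the stable $\wh{T}_1$-orbits on the set of $\lambda\in\cF_n$ fixed by $A_d$. Such a $\lambda$ is constant on the cosets of $A_d$ in $\wh{T}$, so $a_d=b_d=0$ unless $d\mid n$. Assume then that $n=dm$, and put
\[\wt{H}=GL_m^\epsilon(q)\quad\text{and}\quad H=\{h\in\wt{H}\mid(\det h)^d=1\}.\]

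Replacing each block $J_{dj}(a)$ by $J_j(a)$ gives a bijection from the classes of elements $g\in\wt{G}$ with $d\mid e(g)$ to the classes of $\wt{H}$. It commutes with the $k$th power map. If $g$ corresponds to $h$, then $\det g=(\det h)^d$, so $g\in G$ if and only if $h\in H$. Thus $a_d$ is the number of stable $\wt{H}$-orbits on $\cl(H)$.

The map $\xi\mapsto\xi^d$ on $\wh{T}$ is surjective with kernel $A_d$, and it commutes with $\xi\mapsto\xi^{\epsilon q}$ and with $\sigma$. So the rule
\[\lambda(\xi)=\mu(\xi^d)\]
gives a bijection $\lambda\mapsto\mu$ from the members of $\cF_n$ fixed by $A_d$ to $\cF_m$. It takes $\sigma\lambda$ to $\sigma\mu$, and $\alpha\lambda$ to $\alpha^d\mu$ for $\alpha\in\wh{T}_1$. The characters $\alpha^d\circ\det$ of $\wt{H}$ are exactly the members of $\irr(\wt{H}/H)$. By Lemma \ref{lem:actions} for $\wt{H}$, it follows that $b_d$ is the number of stable $\irr(\wt{H}/H)$-orbits on $\irr(\wt{H})$. By (R1), this is the number of stable $\wt{H}$-orbits on $\irr(H)$.

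Viewing $\wt{H}$ as a subgroup of $\wt{G}$, we apply Lemma \ref{lem:Brauer}(a) to $H\lhd\wt{H}$ and obtain $a_d=b_d$.
\end{proof}

\section{Main Results}\label{sec:Main}

We can now prove the theorem of Turull \cite[Theorem 4.8]{Tur01} and of Schaeffer Fry and Vinroot \cite[Theorem 6.1]{SFV19}. For odd $p$, put $\eta=(-1)^{(p-1)/2}$.

\begin{theorem}\label{thm:main}
Let $\lambda\in\cF_n$, and let $\chi$ be an irreducible constituent of the restriction of $\wt{\chi}_\lambda$ from $GL_n^\epsilon(q)$ to $SL_n^\epsilon(q)$. Consider the conditions
\begin{itemize}
\item[(i)] $p$ is odd and $q$ is not a square;
\item[(ii)] $2\leq n_2\leq(q-\epsilon)_2$, and $\alpha\lambda=\lambda$ for every $\alpha\in\wh{T}_1$ of order $n_2$.
\end{itemize}
If both hold, then $\Q(\chi)=\F_\lambda(\sqrt{\eta p})$. Otherwise, $\Q(\chi)=\F_\lambda$.
\end{theorem}

Applying \eqref{eq:Flambda} to complex conjugation $\sigma_{-1}$, we also recover \cite[Corollary 6.2]{SFV19}.

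\begin{corollary}\label{cor:real}
In the situation of Theorem \ref{thm:main}, $\chi$ is real-valued if and only if $\sigma_{-1}\lambda$ lies in the $\wh{T}_1$-orbit of $\lambda$ and, in case \textup{(i)} and \textup{(ii)} both hold, $p\equiv1\pmod4$.
\end{corollary}

The theorem will follow from the analogue for characters of Corollary \ref{cor:classes}.

\begin{proposition}\label{prop:action}
Let $\sigma\in\gal(\bar{\Q}/\Q)$ and $x=x_\sigma$. A character $\chi\in\irr(G)$ lies in a stable $\wt{G}$-orbit if and only if $\sigma\chi=\chi^x$.
\end{proposition}

\begin{proof}
Using in turn Lemma \ref{lem:Brauer}(b), Corollary \ref{cor:classes}, and Proposition \ref{prop:count}, we have
\begin{align*}
\#\{\chi\in\irr(G)\mid\sigma\chi=\chi^x\}
&=\#\{C\in\cl(G)\mid C^k=xCx^{-1}\}\\
&=\#\{C\in\cl(G)\mid C\text{ lies in a stable orbit}\}\\
&=\#\{\chi\in\irr(G)\mid\chi\text{ lies in a stable orbit}\}.
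\end{align*}
The first of these sets is contained in the last, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d$ be the length of the $\wt{G}$-orbit of $\chi$. By (R2) and Lemma \ref{lem:actions}, the stabilizer of $\lambda$ in $\wh{T}_1$ is $A_d$. In particular, $\lambda$ is constant on the cosets of $A_d$, and $d$ divides $n$. Now $n-n/d=(d-1)(n/d)$ is odd exactly when $d$ is even and $n/d$ is odd, that is, when $n_2\geq2$ and $n_2\mid d$. As $\wh{T}_1$ is cyclic of order $q-\epsilon$, this shows that (ii) holds if and only if $n-n/d$ is odd.

The restriction of $\wt{\chi}_\lambda$ is a sum of $\wt{G}$-conjugates of $\chi$, so $\F_\lambda\subseteq\Q(\chi)$. Let $\sigma\in\gal(\bar{\Q}/\F_\lambda)$. Then the orbit of $\chi$ is stable, and $\sigma\chi=\chi^x$ by Proposition \ref{prop:action}. The stabilizer of $\chi$ in $\wt{G}$ contains $G$ and has index $d$, so it consists of the elements $y$ with $(\det y)^{(q-\epsilon)/d}=1$. By \eqref{eq:x}, we conclude that
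\[\sigma\chi=\chi\quad\text{if and only if}\quad\kappa^{\,n-n/d}=1.\]

If (i) fails, then every element of $\F_p$ is a square in $\F_q$, and $\kappa=1$. If (ii) fails, then the exponent is even. In either case all of $\gal(\bar{\Q}/\F_\lambda)$ fixes $\chi$, and so $\Q(\chi)=\F_\lambda$.

If (i) and (ii) hold, then the exponent is odd and $\kappa$ is the Legendre symbol $\big(\frac{k}{p}\big)$. For a primitive $p$th root of unity $\zeta_p$, the Gauss sum $\sum_{a=1}^{p-1}\big(\frac{a}{p}\big)\zeta_p^a$ is a square root of $\eta p$, and $\sigma$ multiplies it by $\big(\frac{k}{p}\big)$. Thus $\chi$ and $\sqrt{\eta p}$ have the same stabilizer in $\gal(\bar{\Q}/\F_\lambda)$, and $\Q(\chi)=\F_\lambda(\sqrt{\eta p})$.
\end{proof}

\begin{thebibliography}{RSFST25}

\bibitem[CS19]{CS19}
M.~Cabanes and B.~Sp\"ath, Descent equalities and the inductive McKay condition for types B and E, \emph{Adv. Math.} 356 (2019), 106820.

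\bibitem[DL76]{DL76}
P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem[Enn62]{Enn62}
V.~Ennola, On the conjugacy classes of the finite unitary groups, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 313 (1962).

\bibitem[Gre55]{Gre55}
J.~A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

\bibitem[Isa76]{Isa76}
I.~M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem[KG75]{KG75}
M.~T. Karkar and J.~A. Green, A theorem on the restriction of group characters, and its application to the character theory of $SL(n,q)$, \emph{Math. Ann.} 215 (1975), 131--134.

\bibitem[Kaw85]{Kaw85}
N.~Kawanaka, Generalized Gelfand-Graev representations and Ennola duality, in \emph{Algebraic Groups and Related Topics}, Adv. Stud. Pure Math. 6, North-Holland, 1985, 175--206.

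\bibitem[Leh73]{Leh73}
G.~I. Lehrer, The characters of the finite special linear groups, \emph{J. Algebra} 26 (1973), 564--583.

\bibitem[LS77]{LS77}
G.~Lusztig and B.~Srinivasan, The characters of the finite unitary groups, \emph{J. Algebra} 49 (1977), 167--171.

\bibitem[Mac81]{Mac81}
I.~G. Macdonald, Numbers of conjugacy classes in some finite classical groups, \emph{Bull. Austral. Math. Soc.} 23 (1981), 23--48.

\bibitem[Ruh17]{Ruh}
L.~Ruhstorfer, The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic, arXiv:1703.09006.

\bibitem[RSFST25]{RSST}
L.~Ruhstorfer, A.~A. Schaeffer Fry, B.~Sp\"ath, and J.~Taylor, Towards the inductive McKay--Navarro condition for groups of Lie type, arXiv:2506.17123.

\bibitem[SFT23]{SFT23}
A.~A. Schaeffer Fry and J.~Taylor, Galois automorphisms and classical groups, \emph{Transform. Groups} 28 (2023); arXiv:2005.14088.

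\bibitem[SFV19]{SFV19}
A.~A. Schaeffer Fry and C.~R. Vinroot, Fields of character values for finite special unitary groups, \emph{Pacific J. Math.} 300 (2019), 473--489; arXiv:1803.03309.

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[TV07]{TV07}
N.~Thiem and C.~R. Vinroot, On the characteristic map of finite unitary groups, \emph{Adv. Math.} 210 (2007), 707--732.

\bibitem[TZ04]{TZ04}
P.~H. Tiep and A.~E. Zalesskii, Unipotent elements of finite groups of Lie type and realization fields of their complex representations, \emph{J. Algebra} 271 (2004), 327--390.

\bibitem[Tur01]{Tur01}
A.~Turull, The Schur indices of the irreducible characters of the special linear groups, \emph{J. Algebra} 235 (2001), 275--314.

\bibitem[Wal80]{Wal80}
G.~E. Wall, Conjugacy classes in projective and special linear groups, \emph{Bull. Austral. Math. Soc.} 22 (1980), 339--364.

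\end{thebibliography}
\end{document}
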